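\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A universal Polish group with ample generics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ample generics, universal Polish groups, generic representations, quasi non-archimedean groups}
\subjclass[2010]{03E15, 54H11}

\begin{abstract}
We show that every Polish group is a closed subgroup of a Polish group $G$ with ample generics. Moreover, $G$ can be chosen so that $G^n$ has an open dense diagonal conjugacy class for every $n$, and even so that $\Hom(\Gamma,G)$ has an open dense conjugacy class for every finitely presented group $\Gamma$. This answers a question of Gelander and Le Ma\^itre, and a question of Akin, Glasner and Weiss.
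\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Polish group, acting on each of its finite powers by simultaneous conjugation. If all these actions have comeager orbits, $G$ is said to have \emph{ample generics}. The property originates in the work of W. Hodges, I. Hodkinson, D. Lascar and S. Shelah \cite{HHLS}, and A. Kechris and C. Rosendal \cite{KeRo} proved that it implies automatic continuity and the small index property. As $G^n$ is the space of homomorphisms from the free group $F_n$ into $G$, one can ask, more generally, for which finitely generated groups $\Gamma$ the space $\Hom(\Gamma,G)$ has a comeager conjugacy class (see \cite{Ro} and \cite{DoMa}).

The first groups with ample generics that are not closed subgroups of the permutation group $S_\infty$ were found independently by M. Malicki \cite{Ma}, and by A. Ka\"ichouh and F. Le Ma\^itre \cite{KaLM}. Malicki's examples are the groups $S_I$ of permutations supported in an analytic $P$-ideal $I \supsetneq \mathrm{Fin}$. Those of Ka\"ichouh and Le Ma\^itre are the full groups of ergodic hyperfinite type III equivalence relations, and the groups $L^0(G)$ of measurable maps into a group $G$ with ample generics. However, all these examples (the last one for any of the previously known $G$) are \emph{quasi non-archimedean}: for every $n$ and every neighborhood of the identity $U$, any $n$ elements that are close enough to the identity generate a subgroup of $U$. In particular, none of them contains the circle or the real line as a topological subgroup. T. Gelander and F. Le Ma\^itre, who introduced this notion, asked whether a Polish group with ample generics can fail to be quasi non-archimedean \cite[Question 6.5]{GeLM}. In a different direction, E. Akin, E. Glasner and B. Weiss \cite[Problem 4.7]{AGW} asked whether a non-trivial Polish group can have a conjugacy class that is open and dense, and whether such a group can be locally compact. The locally compact case was ruled out by P. Wesolek \cite{We}. As far as we know, the other two questions have remained open.

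We answer both of them in the affirmative, and we show that ample generics put no restriction at all on closed subgroups. Namely, we construct a Polish group which is \emph{universal}, i.e. contains a closed copy of every Polish group, and which has an open dense diagonal conjugacy class in every dimension. Free groups can be replaced here by any countable family of finitely generated groups, but not by the family of all of them.

\section{Results}

For a group $\Gamma$ with generators $\bar\gamma=(\gamma_1,\ldots,\gamma_r)$, and a Polish group $G$, the map $\rho\mapsto\rho(\bar\gamma)=(\rho(\gamma_1),\ldots,\rho(\gamma_r))$ identifies $\Hom(\Gamma,G)$, taken with the topology of pointwise convergence, with a closed subset of $G^r$. The group $G$ acts continuously on this Polish space by $(g.\rho)(\gamma)=g\rho(\gamma)g^{-1}$, and we call the orbits \emph{conjugacy classes}.

\begin{theorem}
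\label{thMain}
Let $\mathcal{C}$ be a countable family of finitely generated groups. There exists a universal Polish group $G$ such that $\Hom(\Gamma,G)$ has an open dense conjugacy class for every $\Gamma\in\mathcal{C}$.
\end{theorem}

The groups $S_I$ of \cite{Ma} do not have an open dense class even for $\Gamma=\mathbb{Z}$. Indeed, elements of finite order are dense in $S_I$, so such a class would force $S_I$ to have finite exponent. Our group is built differently. It acts on a space of sequences in which late coordinates have small weight. Every representation can be slightly perturbed so that it translates one late coordinate. Translating a coordinate is an open condition, and it determines the representation up to conjugacy.

We use two classical embedding theorems. By \cite{Us}, every Polish group embeds as a topological group into the group $\Homeo(Q)$ of homeomorphisms of the Hilbert cube $Q$, with the topology of uniform convergence. By \cite{HNN}, every countable group embeds into a finitely generated group.

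Fix a compatible metric $d_Q$ on $Q$, and a finitely generated group $\Lambda$ containing the direct sum of $\mathcal{C}$. We regard the members of $\mathcal{C}$ as subgroups of $\Lambda$. Let $|\cdot|$ be the word length on $\Lambda$ given by a finite symmetric generating set. Put
\[ X=\Big\{x\in\Lambda^\NN : \sum_j 2^{-j}|x_j|<\infty\Big\}, \qquad Y=X\times Q. \]
For $y=(x,q)\in Y$ we write $y_j=x_j$, and call it the $j$-th coordinate of $y$. We also write $y\res k=(x_0,\ldots,x_{k-1})$, and $\|y\|=\sum_j 2^{-j}|x_j|$. The formula
\[ d((x,q),(x',q'))=\sum_j 2^{-j}|x'_jx_j^{-1}|+d_Q(q,q') \]
defines a complete metric on $Y$, and $\|y'\|\leq\|y\|+d(y,y')$. A subset of $Y$ is bounded if and only if it is contained in one of the sets
\[ B_m=\{y\in Y:\|y\|\leq m\}, \quad m\in\NN. \]
A \emph{$k$-cylinder} is a set of the form $\{y\in Y: y\res k=t\}$, where $t\in\Lambda^k$. Since balls in $\Lambda$ are finite, the following holds for every $k$.
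\begin{enumerate}
\item[$(*)$] A bounded set meets only finitely many $k$-cylinders, and distinct $k$-cylinders are at distance at least $2^{-k}$.
\end{enumerate}

Call a map $Y\to Y$ \emph{tame} if it sends bounded sets to bounded sets, and is uniformly continuous on every bounded set. Tame maps are closed under composition, and under limits that are uniform on bounded sets. Let $P_k$ be the group of all permutations $g$ of $Y$ such that $g$ and $g^{-1}$ are tame, and, for every $j\geq k$, $g$ maps each $j$-cylinder onto a $j$-cylinder. For $j\geq k$, the action on $j$-cylinders gives a homomorphism $\pi_j:P_k\to\Sym(\Lambda^j)$. Note that if $g\in P_k$, and $\pi_j(g)=1$ for some $j\geq k$, then $g\in P_0$, and $\pi_i(g)=1$ for all $i\leq j$.

The groups $P_k$ increase with $k$, so $P=\bigcup_k P_k$ is a group. For $m\in\NN$, put
\[ V_m=\{g\in P_0 : \pi_m(g)=1, \text{ and } d(g^{\pm1}y,y)\leq 2^{-m} \text{ for all } y\in B_m\}. \]
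We will find $G$ among subgroups of $P$. The device of topologizing a group by declaring a subgroup like $P_0$ open is familiar from Neretin's groups of almost automorphisms of trees.

\begin{lemma}
\label{leTop}
The sets $V_m$ form a neighborhood basis at the identity for a completely metrizable group topology on $P$. In this topology, $g_n\to g$ if and only if
\begin{enumerate}[i)]
\item there is $k$ such that $g$ and all the $g_n$ are in $P_k$, and, for every $j\geq k$, $\pi_j(g_n)=\pi_j(g)$ for almost all $n$,
\item $g_n\to g$ and $g_n^{-1}\to g^{-1}$ uniformly on bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $V_m$ are symmetric and decreasing, and their intersection is $\{1\}$. Elements of $V_m$ map $B_m$ into $B_{m+1}$, so $V_{m+1}V_{m+1}\subseteq V_m$. Fix $g\in P_k$ and $m\in\NN$. Choose $R\in\NN$ with $g^{-1}B_m\subseteq B_R$, and then $n\geq k,m,R$ such that $d(z,z')\leq 2^{-n}$ implies $d(gz,gz')\leq 2^{-m}$ for $z,z'\in B_{R+1}$. Let $u\in V_n$. Then $gug^{-1}\in P_k$ and $\pi_n(gug^{-1})=1$, so $gug^{-1}\in P_0$ and $\pi_m(gug^{-1})=1$. For $y\in B_m$, taking $z=g^{-1}y$ and $z'=u^{\pm1}z$, we get $d(gu^{\pm1}g^{-1}y,y)\leq 2^{-m}$. Thus $gV_ng^{-1}\subseteq V_m$. It follows that the $V_m$ define a Hausdorff first countable, hence metrizable, group topology.

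Given $g_n,g\in P$, put $u_n=g_ng^{-1}$. If $u_n\to1$, then i) holds, and $g_n=u_ng\to g$ uniformly on bounded sets because $g$ is tame. The same applies to $g_n^{-1}\to g^{-1}$, so ii) holds. Conversely, assume i) and ii), and fix $m$. By i), $u_n\in P_0$ and $\pi_m(u_n)=1$ for almost all $n$. By ii) and tameness of $g^{\pm1}$, both
\[ d(u_ny,y)=d(g_n(g^{-1}y),g(g^{-1}y)) \ \text{ and } \ d(u_n^{-1}y,y)=d(g(g_n^{-1}y),g(g^{-1}y)) \]
tend to $0$ uniformly on $B_m$. So $u_n\in V_m$ for almost all $n$.

Let $\delta$ be a compatible left-invariant metric on $P$. We check that the compatible metric $\delta(f,g)+\delta(f^{-1},g^{-1})$ is complete. Let $(g_n)$ be a Cauchy sequence, i.e. $g_n^{-1}g_{n'}\to1$ and $g_{n'}g_n^{-1}\to1$ as $n,n'\to\infty$. Almost all the $g_n$ lie in one coset of $P_0$, so all of them lie in some $P_k$. Also, $(\pi_j(g_n))_n$ is eventually constant for every $j\geq k$.

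Fix $m$, and choose $N$ such that $g_N^{-1}g_n\in V_m$ for $n\geq N$. For these $n$, the set $g_nB_m$ is contained in the bounded set $g_NB_{m+1}$. As $g_{n'}y=(g_{n'}g_n^{-1})g_ny$, the sequence $(g_n)$ is uniformly Cauchy on $B_m$. Therefore it converges, uniformly on bounded sets, to a tame map $g$. By symmetry, $(g_n^{-1})$ converges in the same sense to a tame map $f$. For every $y$ the sequence $(g_ny)$ is bounded, so
\[ d(fgy,y)=\lim_n d(f(g_ny),g_n^{-1}(g_ny))=0. \]
Similarly $gfy=y$, so $f=g^{-1}$. Finally, let $C$ be a $j$-cylinder, where $j\geq k$, and let $C'$ be the eventual value of $g_nC$. Cylinders are closed, so $gC\subseteq C'$ and $fC'\subseteq C$, i.e. $gC=C'$. Hence $g\in P_k$, and i), ii) hold.
\end{proof}

Let $E_k$ be the group of all permutations of $Y$ of the form
\[ (t^\frown x,q)\mapsto(\tau(t)^\frown x,\varphi_t(q)) \qquad (t\in\Lambda^k,\ x\in X,\ q\in Q), \]
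where $\tau\in\Sym(\Lambda^k)$, and $\varphi_t\in\Homeo(Q)$ for $t\in\Lambda^k$. On each $k$-cylinder such a map is uniformly continuous, and changes $\|\cdot\|$ by a constant, so $E_k\leq P_k$ by $(*)$. The groups $E_k$ increase, and we put $E=\bigcup_kE_k$. By Lemma \ref{leTop}, $E_0$ is topologically isomorphic to $\Homeo(Q)$.

For $l\in\NN$ and $a\in\Lambda$, let $\lambda_l(a)\in E_{l+1}\cap P_0$ be the map that multiplies the $l$-th coordinate by $a$ on the left, and changes nothing else. Each $\lambda_l:\Lambda\to E$ is a homomorphism. We have $\pi_l(\lambda_l(a))=1$, and $d(\lambda_l(a)y,y)=2^{-l}|a|$ for all $y$, so
\begin{equation}
\label{eqSmall}
\lim_l\lambda_l(a)=1 \quad\text{for every } a\in\Lambda.
\end{equation}
If $s_l\in E_{l+1}$ is the map exchanging the coordinates $0$ and $l$, then
\begin{equation}
\label{eqSwap}
\lambda_l(a)=s_l\lambda_0(a)s_l^{-1} \quad\text{for every } a\in\Lambda.
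\end{equation}

For $y=(x,q)\in Y$, let $y^{(l)}=((x_0,\ldots,x_{l-1},x_{l+1},\ldots),q)$. The map $y\mapsto(y_l,y^{(l)})$ is a bijection between $Y$ and $\Lambda\times Y$. So for $g\in P$ we can define a permutation $\sigma_l(g)$ of $Y$ by
\[ (\sigma_l(g)y)_l=y_l, \qquad (\sigma_l(g)y)^{(l)}=g(y^{(l)}). \]
In other words, $\sigma_l(g)$ acts as $g$ does, skipping the $l$-th coordinate.

\begin{lemma}
\label{leSkip}
Each $\sigma_l$ is a continuous homomorphism from $P$ to $P$, its range commutes with $\lambda_l(\Lambda)$, and $\sigma_l(E)\subseteq E$. Moreover, $\lim_l\sigma_l(g)=g$ for every $g\in\overline{E}$.
\end{lemma}

\begin{proof}
It is immediate from the definition that $\sigma_l$ is a homomorphism into $\Sym(Y)$ whose range commutes with $\lambda_l(\Lambda)$. For $y,z\in Y$ with $y_l=z_l$ we have
\begin{equation}
\label{eqDel}
\begin{gathered}
\|y^{(l)}\|\leq2\|y\|, \qquad \|y\|\leq\|y^{(l)}\|+2^{-l}|y_l|, \\
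d(y,z)\leq d(y^{(l)},z^{(l)})\leq 2d(y,z).
\end{gathered}
\end{equation}
Together with $(*)$, applied to $(l+1)$-cylinders, this shows that $\sigma_l(g)$ is tame for every $g\in P$. If $j\leq l$, then $y\res j=y^{(l)}\res j$. If $j>l$, then $y\res j$ and the pair $(y_l,y^{(l)}\res(j-1))$ determine each other. Therefore $\sigma_l(P_k)\subseteq P_{k+1}$ and $\sigma_l(P_0)\subseteq P_0$, and $\pi_m(\sigma_l(u))=1$ whenever $u\in P_0$ and $\pi_m(u)=1$. If $u\in V_{2m}$ and $y\in B_m$, then \eqref{eqDel} gives $y^{(l)}\in B_{2m}$, and
\[ d(\sigma_l(u)^{\pm1}y,y)\leq d(u^{\pm1}y^{(l)},y^{(l)})\leq2^{-2m}. \]
Thus $\sigma_l(V_{2m})\subseteq V_m$ for all $l$ and $m$. In particular, $\sigma_l$ is continuous.

Let $e\in E_k$. If $l<k$, then $\sigma_l(e)\in E_{k+1}$, and if $l\geq k$, then $\sigma_l(e)=e$. So $\sigma_l(E)\subseteq E$. Now fix $g\in\overline{E}$ and $m\in\NN$. Write $g=ue$, where $u\in V_{2m}$, and $e\in E_k$ for some $k$. For every $l\geq k$,
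\[ \sigma_l(g)g^{-1}=\sigma_l(u)u^{-1}\in V_mV_m. \]
Since $m$ was arbitrary, $\sigma_l(g)\to g$.
\end{proof}

The next lemma is a form of the standard observation, underlying Shapiro's lemma, that a cocycle over a free action is a coboundary. We need an explicit conjugating element, given by a formula that also makes sense for tuples that do not satisfy the relations of $\Gamma$.

For each $\Gamma\in\mathcal{C}$ we make the following choices, whose dependence on $\Gamma$ is suppressed in the notation. Fix generators $\bar\gamma=(\gamma_1,\ldots,\gamma_r)$ of $\Gamma$, and a set $T\subseteq\Lambda$ meeting every coset $\Gamma a$ in exactly one point. For $a\in\Lambda$, let $c(a)$ be the unique element of $\Gamma$ with $a\in c(a)T$, so that $c(\gamma a)=\gamma c(a)$ for $\gamma\in\Gamma$. Fix a group word $w_a$ in $r$ variables such that $w_a(\bar\gamma)=c(a)$. For $l\in\NN$, put
\[ U_{\Gamma,l}=\{\bar g\in P^r : (g_iy)_l=\gamma_iy_l \text{ for all } y\in Y \text{ and } 1\leq i\leq r\}. \]
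For $\bar g\in U_{\Gamma,l}$, define a map $\Phi_{\Gamma,l}(\bar g):Y\to Y$ by
\[ \Phi_{\Gamma,l}(\bar g)y=w_a(\bar g)\lambda_l(c(a))^{-1}y, \quad\text{where } a=y_l. \]

\begin{lemma}
\label{leConj}
Let $\Gamma\in\mathcal{C}$ and $l\in\NN$.
\begin{enumerate}[a)]
\item The set $U_{\Gamma,l}$ is open in $P^r$, $\Phi_{\Gamma,l}$ is a continuous map from $U_{\Gamma,l}$ to $P$, and $\Phi_{\Gamma,l}(U_{\Gamma,l}\cap E^r)\subseteq E$.
\item If $\rho:\Gamma\to P$ is a homomorphism with $\rho(\bar\gamma)\in U_{\Gamma,l}$, and $h=\Phi_{\Gamma,l}(\rho(\bar\gamma))$, then $\rho(\gamma)=h\lambda_l(\gamma)h^{-1}$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Elements of $V_{l+1}$ do not change the $l$-th coordinate of any point, so $U_{\Gamma,l}$ is open. For $a\in\Lambda$, put $Y_a=\{y\in Y:y_l=a\}$. Fix $\bar g\in U_{\Gamma,l}$, and $k>l$ such that $\bar g\in P_k^r$. Let
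\[ h=\Phi_{\Gamma,l}(\bar g), \qquad u_a=w_a(\bar g)\lambda_l(c(a))^{-1}\in P_k. \]
The map $w_a(\bar g)$ multiplies the $l$-th coordinate of every point by $c(a)$ on the left, so $u_aY_a=Y_a$. Hence $h$ is a permutation of $Y$, and $h^{\pm1}$ agrees with $u_a^{\pm1}$ on $Y_a$. By $(*)$, the sets $Y_a$ are uniformly separated, and a bounded set meets finitely many of them. So $h$ and $h^{-1}$ are tame. For $j\geq k$, every $j$-cylinder is contained in a single $Y_a$, so $h$ maps it onto a $j$-cylinder. Thus $h\in P_k$. If $\bar g\in E_k^r$, then every $u_a$ is in $E_k$, and so is $h$, since it agrees with some $u_a$ on each $k$-cylinder.

Suppose that $\bar g_n\to\bar g$ in $U_{\Gamma,l}$, and define $h_n$, $u_{a,n}$ from $\bar g_n$ as above. By Lemma \ref{leTop}, after increasing $k$ we have $\bar g_n\in P_k^r$, and so $h_n\in P_k$, for all $n$. Fix $j\geq k$. For almost all $n$, the tuples $\bar g_n$ and $\bar g$ have the same image under $\pi_j$. For such $n$ we have $\pi_j(u_{a,n})=\pi_j(u_a)$ for all $a$ simultaneously, so $\pi_j(h_n)=\pi_j(h)$. Moreover, $u_{a,n}\to u_a$ in $P$ for each $a$. Since a bounded set meets finitely many $Y_a$, we get that $h_n^{\pm1}\to h^{\pm1}$ uniformly on bounded sets. By Lemma \ref{leTop}, $h_n\to h$.

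b) If $y\in Y_a$ and $\gamma\in\Gamma$, then $\lambda_l(\gamma)y\in Y_{\gamma a}$, so
\begin{align*}
h\lambda_l(\gamma)y&=\rho(\gamma c(a))\lambda_l(\gamma c(a))^{-1}\lambda_l(\gamma)y\\
&=\rho(\gamma)\rho(c(a))\lambda_l(c(a))^{-1}y=\rho(\gamma)hy. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Take a countable dense subset of $E_0$, together with all the elements $\lambda_l(a)$ and $s_l$. Close this set under the group operations, the maps $\sigma_l$, and the partial operations $\Phi_{\Gamma,l}$, where $l\in\NN$ and $\Gamma\in\mathcal{C}$. There are countably many operations, each of finite arity, and they preserve $E$ by Lemmas \ref{leSkip} and \ref{leConj}. So the result is a countable group $D\leq E$. Let $G$ be the closure of $D$ in $P$.

By Lemma \ref{leTop}, $G$ is a Polish group. It contains $E_0\cong\Homeo(Q)$, and Polish subgroups of Polish groups are closed, so $G$ is universal. By continuity, $\sigma_l(G)\subseteq G$ for every $l$. Since $U_{\Gamma,l}$ is open, $U_{\Gamma,l}\cap D^r$ is dense in $U_{\Gamma,l}\cap G^r$. So, again by continuity,
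\begin{equation}
\label{eqClosed}
\Phi_{\Gamma,l}(U_{\Gamma,l}\cap G^r)\subseteq G.
\end{equation}

Fix $\Gamma\in\mathcal{C}$, and let $O\subseteq\Hom(\Gamma,G)$ be the conjugacy class of $\lambda_0\res\Gamma$. For $l\in\NN$, consider the open set
\[ O_l=\{\rho\in\Hom(\Gamma,G):\rho(\bar\gamma)\in U_{\Gamma,l}\}. \]
By Lemma \ref{leConj} b) and \eqref{eqClosed}, every element of $O_l$ is conjugate to $\lambda_l\res\Gamma$ by an element of $G$. Hence $O_l\subseteq O$ by \eqref{eqSwap}. As $\lambda_0\res\Gamma\in O_0$, the class $O=G.O_0$ is open.

To see that $O$ is dense, fix $\rho\in\Hom(\Gamma,G)$, and put
\[ \rho_l(\gamma)=\lambda_l(\gamma)\,\sigma_l(\rho(\gamma)) \]
for $l\in\NN$ and $\gamma\in\Gamma$. The ranges of $\lambda_l$ and $\sigma_l$ commute, so $\rho_l\in\Hom(\Gamma,G)$. The map $\sigma_l(\rho(\gamma))$ does not change the $l$-th coordinate, so $\rho_l\in O_l\subseteq O$. Finally, $G\subseteq\overline{E}$, so \eqref{eqSmall} and Lemma \ref{leSkip} give that $\rho_l(\gamma)\to\rho(\gamma)$ for every $\gamma\in\Gamma$.
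\end{proof}

The first corollary answers the two questions from the Introduction.

\begin{corollary}
\label{coAmple}
There exists a universal Polish group $G$ such that $\Hom(\Gamma,G)$ has an open dense conjugacy class for every finitely presented group $\Gamma$. In particular, $G^n$ has an open dense diagonal conjugacy class for every $n\geq1$, so $G$ has ample generics. The group $G$ is not quasi non-archimedean.
\end{corollary}

\begin{proof}
Up to isomorphism, there are countably many finitely presented groups, and the groups $F_n$ are among them, so Theorem \ref{thMain} applies. Being quasi non-archimedean passes to subgroups. But $G$ contains the circle, which is non-discrete, and has a neighborhood of the identity containing no non-trivial subgroup.
\end{proof}

If we only ask for comeager classes, the group can be made contractible by the method of Ka\"ichouh and Le Ma\^itre.

\begin{corollary}
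There exists a contractible universal Polish group $G'$ such that $\Hom(\Gamma,G')$ has a comeager conjugacy class for every finitely presented group $\Gamma$. In particular, every Polish group embeds into a contractible Polish group with ample generics.
\end{corollary}

\begin{proof}
For a Polish space $Z$, let $L^0(Z)$ be the Polish space of Lebesgue measurable maps $[0,1]\to Z$, modulo null sets, with the topology of convergence in measure. We use the following facts from \cite[Sections 1 and 2]{KaLM}. If $G$ is a Polish group, then $L^0(G)$ is a contractible Polish group containing $G$ as the constant maps. If a continuous action of $G$ on $Z$ has a comeager orbit, then so does the pointwise action of $L^0(G)$ on $L^0(Z)$.

Let $G$ be as in Corollary \ref{coAmple}, and let $G'=L^0(G)$. A tuple in $L^0(G)^r=L^0(G^r)$ satisfies the relations of $\Gamma$ if and only if almost all of its values do. So $\Hom(\Gamma,G')$ is equivariantly homeomorphic to $L^0(\Hom(\Gamma,G))$, which has a comeager orbit.
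\end{proof}

The groups $S_I$ are Polishable subgroups of $S_\infty$, i.e. they admit continuous injective homomorphisms into $S_\infty$. Both questions have positive answers within this class as well.

\begin{corollary}
There exists a Polish group $G$ that admits a continuous injective homomorphism into $S_\infty$, is not quasi non-archimedean, and is such that $\Hom(\Gamma,G)$ has an open dense conjugacy class for every finitely presented group $\Gamma$.
\end{corollary}

\begin{proof}
Except for universality, the proof of Theorem \ref{thMain} uses only that $Q$ is a non-empty compact metric space. Let $G$ be the group it produces when $Q$ is a point, and $\mathcal{C}$ consists of the finitely presented groups. The subgroups $G_m=\{g\in G\cap P_0:\pi_m(g)=1\}$ are open, and now their intersection is trivial. So $G$ acts continuously and faithfully on the countable discrete set $\bigsqcup_m G/G_m$.

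Let $a\in\Lambda$ have infinite order. Then $\lambda_l(a)\to1$, while, for each $l$, the distance $d(\lambda_l(a)^ny,y)=2^{-l}|a^n|$ is unbounded in $n$. So no $\lambda_l(a)$ generates a subgroup of $V_0$, and $G$ is not quasi non-archimedean.
\end{proof}

Finally, the countability assumption in Theorem \ref{thMain} cannot be dropped.

\begin{proposition}
For every universal Polish group $G$ there is a $2$-generated group $\Gamma$ such that $\Hom(\Gamma,G)$ has no open dense conjugacy class.
\end{proposition}

\begin{proof}
By \cite{Ha}, there is a $2$-generated group whose center is free abelian of infinite rank. Index a basis of the center by the rationals. For $t\in\mathbb{R}$, let $N_t$ be the preimage in $F_2$ of the subgroup generated by the basis elements of index less than $t$. Then $(N_t)$ is a strictly increasing chain of normal subgroups of $F_2$. Put $Z_t=\Hom(F_2/N_t,G)\subseteq G^2$, so that $Z_t\subseteq Z_s$ for $s<t$.

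Suppose that each $Z_t$ has an open dense conjugacy class $C_t$. All elements of $C_t$ have the same kernel, and by density this kernel is contained in the kernel of every element of $Z_t$. As $F_2/N_t$ embeds into $G$, the elements of $C_t$ are injective on $F_2/N_t$. Fix a countable basis of $G^2$, and for each $t$ choose a basic open set $W_t$ with $\emptyset\neq W_t\cap Z_t\subseteq C_t$. There are $s<t$ with $W_s=W_t$. An element of $W_t\cap Z_t$ then belongs to $W_s\cap Z_s\subseteq C_s$, although it is trivial on $N_t/N_s$; a contradiction.
\end{proof}

\end{document}
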